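\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newcommand{\bbi}{{\bf i}}
\newcommand{\bbj}{{\bf j}}
\newcommand{\bbk}{{\bf k}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\nat}{\natural}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\tR}{\widetilde{\mathcal R}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\hH}{\widehat{H}}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{lem}[df]{Lemma}
\newtheorem{prop}[df]{Proposition}


\begin{document}

\title[Stokes' theorem and regularity for tangles]{Stokes' theorem, a dimension count, and regularity for traceless character varieties of tangles}
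\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herald and Kirk proved that a small holonomy perturbation turns the traceless $SU(2)$ character variety of an $n$-strand tangle in a homology ball into an immersed Lagrangian with $2^{n-1}$ cone points. They also proved that, when an earring is added, the result is a closed immersed Lagrangian which avoids the singularities of the boundary variety.

We give one short, finite-dimensional proof of both theorems. Counting equations bounds the dimension of the Zariski tangent space of the family of all perturbed varieties from below. Stokes' theorem bounds it from above by the same number. This forces transversality, and the same identity removes the unwanted stratum.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Atiyah--Bott \cite{AB} and Goldman \cite{Goldman}, the $SU(2)$ character variety of a surface carries a symplectic form, and a 3-manifold bounded by the surface ought to determine a Lagrangian in it. In general this is true only after a perturbation. Herald \cite{Herald} showed that the holonomy perturbations of instanton theory suffice, and Herald and Kirk \cite{HK} obtained the corresponding result for tangles. The purpose of this article is to give a simpler proof of the theorem of Herald and Kirk.

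Let $L$ be a tangle of $n\ge2$ arcs in a $\ZZ$-homology 3-ball $Y$. The variety $R(Y,L)$ consists of the conjugacy classes of $SU(2)$ representations of $\pi_1(Y\setminus L)$ which are traceless on meridians, and $R_\pi(Y,L)$ is its deformation by a holonomy perturbation $\pi$. Restriction to the boundary is a map $r$ to the analogous variety $P_n$ of the $2n$-punctured sphere. Apart from finitely many abelian points, $P_n$ is a symplectic manifold of dimension $4n-6$. Definitions are given in Section \ref{setup}.

The following is the main theorem of \cite{HK}, where it appears as Theorems B and 10.1. Theorem \ref{mainthm} below is the detailed statement.

\medskip
\noindent{\bf Theorem A} (Herald--Kirk){\bf .} {\em The space $R_\pi(Y,L)$ is always compact. For suitable arbitrarily small $\pi$, it is the union of $2^{n-1}$ abelian points and a smooth $(2n-3)$-manifold, and $r$ is a Lagrangian immersion of this manifold into the smooth stratum of $P_n$. Each abelian point has a neighborhood which is a cone on $\CC P^{n-2}$, and $r$ embeds it radially in a cone neighborhood of an abelian point of $P_n$.}
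\medskip

The same argument proves their second main result, Theorem C of \cite{HK}. It concerns the variant $R^\nat_\pi(Y,L)$ obtained by adding the earring of Kronheimer and Mrowka \cite{KM}.

\medskip
\noindent{\bf Theorem B} (Herald--Kirk){\bf .} {\em The space $R^\nat_\pi(Y,L)$ is always compact. For suitable arbitrarily small $\pi$, it is a closed smooth $(2n-3)$-manifold, and $r$ is a Lagrangian immersion into the smooth stratum of $P_n$.}
\medskip

When $n=2$, the space $P_2$ is the pillowcase, and these theorems supply the immersed curves studied in \cite{HHK1,HHK2}.

\medskip

Here is an outline of the proof. We perturb along curves $\lambda_1,\dots,\lambda_p$ which represent all products of at most three generators of $\pi_1(Y\setminus L)$, with one real parameter $t_i$ for each curve. It does not matter how the curves are knotted, linked or framed. Let $\cR$ be the union of the perturbed varieties over all $t\in\RR^p$, and let $\tau_i$ be half the trace along $\lambda_i$. Our one tool is the following consequence of Stokes' theorem, stated precisely as Theorem \ref{stokes}.

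\medskip
\noindent{\bf Theorem C.} {\em On the Zariski tangent space $V$ of $\cR$ at any irreducible point,
$$r^*\omega=\sum_{i=1}^p d\tau_i\wedge dt_i .$$}

The choice of curves makes $(dt,d\tau)$ injective on $V$ at $t=0$, and hence nearby. If the boundary restriction is irreducible, Theorem C then exhibits $V$ as an isotropic subspace of a symplectic vector space of dimension $4n-6+2p$. So $\dim V\le 2n-3+p$. This is exactly the number of unknowns minus the number of equations and symmetries, so the equations are transverse. The identity also shows that the fibers of $r$ have dimension less than $p$. Hence, for almost every $t$, these irreducible points avoid the finitely many singular points of $P_n$. Near the abelian representations no genericity is needed: a Jacobian determinant is odd, and the inverse function theorem applies.

\medskip

We now compare this with earlier work. The proof in \cite{HK} begins with Herald's gauge-theoretic genericity theorem \cite[Theorem 15]{Herald}. It realizes $P_n$ as a symplectic quotient by a torus and identifies perturbations in a collar with Goldman's twist flows. It then obtains transversality from case-by-case calculations with eleven families of curves. The abelian points are treated with a Kuranishi model and a double branched cover, and the earring requires further families of curves together with the main calculation of \cite{HHK1}. None of these steps is used here. Our inputs are Stokes' theorem, Poincar\'e duality for surfaces, the inverse function theorem and Sard's theorem. (The results of \cite{HK} on the torus action and on twist flows have their own interest; we do not reprove them.)

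Cazassus, Herald and Kirk \cite{CHK} later showed by algebraic topology that $r$ is a Lagrangian immersion near any regular point. There regularity is a hypothesis. Our cohomological setting is the same as theirs. Regularizing perturbations are constructed by Daemi, Fukaya and Lipyanskiy \cite{DFL} for admissible $SO(3)$ bundles, using Banach manifolds. Recently Daemi and Scaduto \cite{DS} gave a less analytic construction for tangles. As stated in their introduction, it concerns boundary components with an odd number of punctures, so that neither abelian representations nor singular points of the boundary variety occur. We have not compared the details of their proof with ours, and it may overlap with the first two steps of Proposition \ref{generic}.

Several ingredients are borrowed. Choosing perturbation curves whose traces detect all tangent vectors goes back to Floer \cite{Floer} and Taubes \cite{Taubes}. Theorem C is a many-parameter form of the fact that a path of perturbations gives a Lagrangian cobordism \cite{Herald}, \cite[Proposition 2.18]{DFL}. Passing from the family to one fiber is the usual reduction argument for generating families \cite{Weinstein}. Counting equations after drilling tunnels follows Thurston \cite[Chapter 5]{Thurston}. The parity argument at the abelian points is an elementary form of the branched cover argument in \cite[Section 9]{HK}, and our coordinates there are adapted from the same section. The links of the singular points of $P_n$ were studied by Kirk \cite{Kirk}, and we claim no novelty for their description. What we contribute is the use of Theorem C, before any smoothness is known, both to prove transversality and to exclude the irreducible representations with abelian boundary restriction.

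\section{Representations, perturbations, and equations}\label{setup}

We work with quaternions, writing $g=\Real g+\Ima g$. The group $SU(2)$ is the unit sphere, and $su(2)$ is the space of imaginary quaternions with its Euclidean inner product. The traceless elements form one conjugacy class, the 2-sphere $\Sph=SU(2)\cap su(2)$.

Orient $Y$, let $X$ be the exterior of $L$, and put $S_0=X\cap\partial Y$. The surface $\partial X$ has genus $n$ and is the union of $S_0$ and $n$ annuli. Take the base point in $S_0$. Then
$$\pi_1(S_0)=\langle A_1,B_1,\dots,A_n,B_n\mid A_1B_1^{-1}\cdots A_nB_n^{-1}\rangle,$$
where $A_k$ and $B_k$ are meridians at the two ends of the $k$th arc. The exact sequence of $(Y,X)$ shows that $H_1(X;\ZZ)$ is free abelian on $A_1,\dots,A_n$.

A representation is {\em traceless} if it takes all meridians into $\Sph$. Such a representation is either {\em irreducible}, with non-abelian image and stabilizer $\{\pm1\}$, or {\em abelian}, with stabilizer a circle. Let
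$$P_n=P_n^{\ZZ/2}\sqcup P_n^{U(1)}$$
be the space of conjugacy classes of traceless representations of $\pi_1(S_0)$, divided according to stabilizer. The set $P_n^{U(1)}$ is finite, because an abelian traceless representation can be conjugated to take each generator to $\pm\bbi$.

A {\em holonomy perturbation} $\pi=\{(N_i,f_i)\}_{i=1}^p$ consists of disjoint orientation preserving embeddings $N_i$ of $S^1\times D^2$ in the interior of $X$, and odd $2\pi$-periodic functions $f_i\colon\RR\to\RR$ of a fixed class $C^k$. For fixed $N_i$, its size is measured by the $C^k$ norms of the $f_i$. Let $Z$ be the complement in $X$ of the open solid tori. Let $T_i\subset\partial Z$ be the boundary of the $i$th one, with longitude $\lambda_i$ and meridian $\mu_i$, joined to the base point by a common path. Then $R_\pi(Y,L)$ is the space of conjugacy classes of traceless $\rho\colon\pi_1(Z)\to SU(2)$ such that, for each $i$,
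\begin{equation}\label{pert}
\rho(\lambda_i)=e^{\alpha Q}\text{ with }Q\in\Sph\quad\Longrightarrow\quad\rho(\mu_i)=e^{f_i(\alpha)Q}.
\end{equation}
These are closed conditions on the images of finitely many generators, so $R_\pi(Y,L)$ is compact. Restriction to $S_0$ defines $r\colon R_\pi(Y,L)\to P_n$. As in \cite{HK}, a pair of superscripts on $R_\pi(Y,L)$ records the stabilizer of $\rho$ and that of its restriction.

We only need the perturbations $\pi_t=\{(N_i,t_i\sin)\}$ with $t\in\RR^p$, which tend to zero with $t$. For these, (\ref{pert}) reads
$$\rho(\mu_i)=e^{t_i\Ima\rho(\lambda_i)}.$$
This equation implies that $\rho(\lambda_i)$ and $\rho(\mu_i)$ commute, and the next lemma lets us take advantage of that.

\begin{lem}\label{presentation}
There is a presentation
$$\pi_1(Z)=\langle x_1,\dots,x_q\mid \sigma_1,\dots,\sigma_s,\ [\lambda_1,\mu_1],\dots,[\lambda_p,\mu_p]\rangle\quad\text{with}\quad q-s=n+p,$$
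in which $\lambda_i$ and $\mu_i$ are words representing the longitudes and meridians.
\end{lem}

\begin{proof}
Drill $p$ disjoint tunnels in $Z$, one from each $T_i$ to $\partial X$. The resulting 3-manifold $Z'$ has connected boundary of genus $n+p$, so $\chi(Z')=1-n-p$. It is homotopy equivalent to a 2-complex with one vertex, $q$ edges and $s$ faces, and then $q-s=n+p$. Refilling the $i$th tunnel attaches a 2-handle along the boundary of the punctured $T_i$, which is $[\lambda_i,\mu_i]$.
\end{proof}

Fix words representing the $A_k$ and $B_k$, and regard a point of $SU(2)^q$ as a representation $\rho$ of the free group on $x_1,\dots,x_q$. Define
\begin{gather*}
\Psi\colon SU(2)^q\times\RR^p\to SU(2)^s\times SU(2)^p\times\RR^n,\\
\Psi(\rho,t)=\Big(\big(\rho(\sigma_j)\big)_j,\ \big(\rho(\mu_i)e^{-t_i\Ima\rho(\lambda_i)}\big)_i,\ \big(\Real\rho(A_k)\big)_k\Big),
\end{gather*}
and set
$$\tR=\Psi^{-1}({\bf 1},{\bf 1},0),\qquad \cR=\tR/\text{conjugation}.$$
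The commutator relations hold automatically on $\tR$. Hence the fiber of $\cR\to\RR^p$ over $t$ is $R_{\pi_t}(Y,L)$. The dimension of the domain of $\Psi$ exceeds that of its target by
\begin{equation}\label{count}
3q+p-(3s+3p+n)=2n+p.
\end{equation}
Since $SU(2)^q$ is compact, the projection $\cR\to\RR^p$ is proper. In particular, {\em an open subset of $\cR$ which contains the fiber over $0$ contains the fiber over every sufficiently small $t$.}

\section{Tangent spaces and Stokes' theorem}\label{tangent}

We use Weil's description of tangent vectors \cite{Weil}. A tangent vector $\dot\rho$ to $SU(2)^q$ at $\rho$ is the same as an $su(2)$-valued cocycle on the free group:
\begin{equation}\label{cocycle}
u(\gamma)=\dot\rho(\gamma)\rho(\gamma)^{-1},\qquad u(\gamma\gamma')=u(\gamma)+\Ad_{\rho(\gamma)}u(\gamma').
\end{equation}
If $\rho$ kills a set of relators, then $u$ descends to the quotient group exactly when it vanishes on them. The coboundaries are the vectors tangent to the conjugation orbit. From now on cohomology has coefficients in $su(2)$, twisted by $\Ad\rho$.

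For a compact oriented surface $\Sigma$, put $\hH^1(\Sigma)=\ker\big(H^1(\Sigma)\to H^1(\partial\Sigma)\big)$. Its elements are represented by closed twisted 1-forms which vanish near $\partial\Sigma$. With such representatives, set
$$\omega_\Sigma(u,u')=\int_\Sigma\langle u\wedge u'\rangle .$$
By Stokes' theorem this depends only on the classes of $u$ and $u'$ in $H^1(\Sigma)$. It is skew-symmetric, and it is nondegenerate on $\hH^1(\Sigma)$ by Poincar\'e--Lefschetz duality.

\begin{lem}\label{cut}
Suppose that a closed oriented surface $F$ is divided by disjoint circles into subsurfaces, one of which is $S_0$. If $u,u'\in H^1(F)$ restrict to zero on each of the other subsurfaces, then their restrictions to $S_0$ lie in $\hH^1(S_0)$, and $\omega_F(u,u')=\omega_{S_0}(u,u')$.
\end{lem}

\begin{proof}
Both classes vanish on the dividing circles, so they have representatives which vanish near those circles. The integral over $F$ is then the sum of the pairings on the subsurfaces, and only $S_0$ contributes.
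\end{proof}

We recall the standard structure of $P_n^{\ZZ/2}$ (see \cite{Lin,GHJW,CHK}). Consider the product map $\Sph^{2n}\to SU(2)$ at $(g_1,\dots,g_{2n})$. Varying $g_j$ contributes the plane $\Ad_{g_1\cdots g_{j-1}}(g_j^\perp)$ to the image of its right-translated differential. If $j$ is the first index with $g_j\ne\pm g_1$, this plane differs from $g_1^\perp$. So the map is a submersion at irreducible points, and $P_n^{\ZZ/2}$ is a manifold of dimension $4n-6$ with tangent space $\hH^1(S_0)$. Its symplectic form is $\omega=\omega_{S_0}$. This is the form obtained by reduction in \cite{HK}, since by Lemma \ref{cut} it pulls back to $\omega_{\partial X}$ on the locus where all $\rho(A_k)$ are traceless.

\medskip

Now let $(\rho,t)\in\tR$ with $\rho$ irreducible. Its orbit is a copy of $SO(3)$ contained in $\tR$. Define the Zariski tangent space of $\cR$ to be
$$V=\ker d\Psi_{(\rho,t)}\big/\text{(tangent space of the orbit)}.$$
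By (\ref{count}),
\begin{equation}\label{lower}
\dim V\ge 2n-3+p,\quad\text{with equality if and only if $d\Psi_{(\rho,t)}$ is onto.}
\end{equation}
The functions $t_i$ and $\tau_i=\Real\rho(\lambda_i)$ are conjugation invariant, so $dt_i$ and $d\tau_i$ are linear forms on $V$.

\begin{thm}\label{stokes}
Restriction of cocycles defines a linear map $dr\colon V\to\hH^1(S_0)$, and for all $v,v'\in V$,
\begin{equation}\label{identity}
\omega(dr(v),dr(v'))=\sum_{i=1}^p\big(d\tau_i(v)\,dt_i(v')-dt_i(v)\,d\tau_i(v')\big).
\end{equation}
This holds whether or not $\cR$ is smooth at the point, and whether or not $\rho$ is irreducible on $S_0$.
\end{thm}

\begin{proof}
Let $(u,\dot t)\in\ker d\Psi$. The corresponding variation of $(\rho(\lambda_i),\rho(\mu_i),t_i)$ is tangent to the manifold
$$\Gamma=\{(g,e^{\theta\Ima g},\theta)\mid g\in SU(2),\ \theta\in\RR\}.$$
The first two entries commute everywhere on $\Gamma$, so $u([\lambda_i,\mu_i])=0$. Also $u(\sigma_j)=0$. Thus $u$ defines a class in $H^1(Z)$. The variation of $\rho(A_k)$ is tangent to the conjugacy class $\Sph$, so this class vanishes on each of the $n$ annuli in $\partial X$. In particular it restricts to an element of $\hH^1(S_0)$, and this defines $dr$.

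Let $u,u'\in H^1(Z)$ be the classes of $v,v'$. The 2-form $\langle u\wedge u'\rangle$ is closed on $Z$, so Stokes' theorem and Lemma \ref{cut} give
$$\omega(dr(v),dr(v'))+\sum_i\omega_{T_i}(u,u')=0 .$$
It remains to compute the term of one torus $T$, with longitude $\lambda$ and meridian $\mu$. In terms of cocycles, the cup product on a torus is
$$\omega_T(u,u')=\langle u(\lambda),\Ad_{\rho(\lambda)}u'(\mu)\rangle-\langle u(\mu),\Ad_{\rho(\mu)}u'(\lambda)\rangle .$$
(Other orientation conventions change the overall sign in (\ref{identity}), which plays no role.) This formula defines a smooth 2-form on $\Gamma$. Consider a point with $g=e^{\alpha Q}\ne\pm1$. After subtracting coboundaries, which does not change $\omega_T$, we may assume that only $\alpha$ and $\theta$ vary. With $\beta=\theta\sin\alpha$ we then have $u(\lambda)=\dot\alpha Q$ and $u(\mu)=\dot\beta Q$, so
$$\omega_T=d\alpha\wedge d\beta=\sin\alpha\,d\alpha\wedge d\theta=d\theta\wedge d(\Real g).$$
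By continuity $\omega_T=d\theta\wedge d(\Real g)$ at $g=\pm1$ as well. Hence $\omega_{T_i}=dt_i\wedge d\tau_i$ on $V$.
\end{proof}

\section{Transversality at the irreducible points}\label{irreducible}

We now choose the perturbation curves. Let $y_1,\dots,y_m$ generate $\pi_1(X)$, and let $\gamma_1,\dots,\gamma_p$ be the list of all elements $y_j$, $y_jy_k$ and $y_jy_ky_l$, with repeated indices allowed. By general position there are disjoint solid tori $N_1,\dots,N_p$ in $X$ whose cores are freely homotopic to $\gamma_1,\dots,\gamma_p$. Fix them, with any framings. The reason for this choice is the following classical fact.

\begin{lem}\label{traces}
Let $\rho\colon\pi_1(X)\to SU(2)$ be irreducible. If every function $\Real\rho(\gamma_i)$ has derivative zero along a cocycle $u$, then $u$ is a coboundary.
\end{lem}

\begin{proof}
Write $\rho(y_j)=c_j+v_j$ with $c_j\in\RR$ and $v_j\in su(2)=\RR^3$. Then
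\begin{align*}
\Real\rho(y_jy_k)&=c_jc_k-\langle v_j,v_k\rangle,\\
\Real\rho(y_jy_ky_l)&=c_jc_kc_l-c_j\langle v_k,v_l\rangle-c_k\langle v_j,v_l\rangle-c_l\langle v_j,v_k\rangle-\langle v_j\times v_k,v_l\rangle.
\end{align*}
So all the $c_j$, $\langle v_j,v_k\rangle$ and $\langle v_j\times v_k,v_l\rangle$ have derivative zero. Since $\rho$ is irreducible, two of the vectors, say $v_1$ and $v_2$, are independent. Their Gram matrix has derivative zero, so they move by an infinitesimal rotation. Subtracting the corresponding coboundary, we may assume $\dot v_1=\dot v_2=0$. Then each $\dot v_l$ is orthogonal to $v_1$, $v_2$ and $v_1\times v_2$, and so vanishes.
\end{proof}

\begin{df}
A point $[\rho,t]\in\cR$ is {\em good} if $\rho$ is irreducible and the map
$$\iota=(d\tau,dt)\colon V\to\RR^p\oplus\RR^p$$
is injective. Let $\cG\subset\cR$ be the set of good points, and $\cG_t$ its fiber over $t$.
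\end{df}

\begin{lem}\label{open}
The set $\cG$ is open in $\cR$ and contains every irreducible point with $t=0$.
\end{lem}

\begin{proof}
Irreducibility is an open condition. An irreducible point is good exactly when the kernel of $d(\Psi,\tau,t)$ has dimension at most $3$, and this is also an open condition.

Let $(\rho,0)\in\tR$ be irreducible, and let $(u,\dot t)$ represent an element of $\ker\iota$. Since $t=\dot t=0$, we have $\rho(\mu_i)=1$ and $u(\mu_i)=0$. So $\rho$ and $u$ descend to $\pi_1(X)$, where $\lambda_i$ is conjugate to $\gamma_i$. By Lemma \ref{traces}, $u$ is a coboundary.
\end{proof}

The next proposition contains the whole transversality argument.

\begin{prop}\label{generic}
For almost every $t\in\RR^p$, the set $\cG_t$ is a smooth manifold of dimension $2n-3$, and $r$ maps it into $P_n^{\ZZ/2}$ by a Lagrangian immersion.
\end{prop}

\begin{proof}
Let $\Omega$ be the standard symplectic form on $\RR^p\oplus\RR^p$, so that (\ref{identity}) reads $(dr)^*\omega=\iota^*\Omega$. Write $\cG=\cG'\sqcup\cG''$, where the restriction to $S_0$ is irreducible on the open set $\cG'$ and abelian on $\cG''$.

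\medskip
\noindent{\bf Step 1.} {\em $\cG'$ is a manifold of dimension $2n-3+p$.}
At a point of $\cG'$, the map
$$(dr,\iota)\colon V\to\hH^1(S_0)\oplus\RR^{2p}$$
is injective, and its image is isotropic for the nondegenerate form $\omega\oplus(-\Omega)$. Therefore
$$\dim V\le\tfrac12(4n-6+2p)=2n-3+p.$$
By (\ref{lower}), equality holds and $d\Psi$ is onto. Since $SO(3)$ acts freely on irreducible representations, $\cG'$ is a manifold with tangent space $V$.

\medskip
\noindent{\bf Step 2.} {\em If $t$ is a regular value of $\cG'\to\RR^p$, then $r$ is a Lagrangian immersion on the fiber over $t$.}
The fiber is a $(2n-3)$-manifold with tangent space $\ker dt\subset V$. By (\ref{identity}), $r^*\omega$ vanishes on it. Suppose that $v\in\ker dt$ and $dr(v)=0$. Then (\ref{identity}) gives
$$\sum_i d\tau_i(v)\,dt_i(v')=0\quad\text{for all }v'\in V.$$
Since $dt$ is onto, $d\tau(v)=0$. Thus $\iota(v)=0$, and so $v=0$.

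\medskip
\noindent{\bf Step 3.} {\em The image of $\cG''$ in $\RR^p$ has measure zero.}
At a point $[\rho,t]\in\cG''$, let $K\subset V$ be the kernel of $dr$. By (\ref{identity}), $\iota(K)$ is $\Omega$-orthogonal to $\iota(V)$. Using the injectivity of $\iota$, then (\ref{lower}), and then $n\ge2$, we get
\begin{equation}\label{kernel}
\dim K\le 2p-\dim V\le p-(2n-3)<p.
\end{equation}
Let $\mathcal O$ be the conjugation orbit of $\rho|_{S_0}$, a submanifold of $SU(2)^{2n}$. Choose a local slice through $(\rho,t)$ for the $SO(3)$ action on $SU(2)^q\times\RR^p$, which is free near this point. Because $P_n^{U(1)}$ is finite, $\cG''$ is described in the slice, near $(\rho,t)$, by the equations
$$\Psi(\rho',t')=({\bf 1},{\bf 1},0),\qquad \big(\rho'(A_k),\rho'(B_k)\big)_k\in\mathcal O .$$
The tangent space of $\mathcal O$ consists of the coboundaries on $\pi_1(S_0)$, so the linearization of this system has kernel isomorphic to $K$. Write the system in local coordinates, and keep only a maximal set of equations whose differentials are independent at $(\rho,t)$. These define a manifold of dimension $\dim K$ which contains $\cG''$ near the point. Thus $\cG''$ is covered by countably many manifolds of dimension less than $p$, on each of which $t$ is smooth. Their images have measure zero.

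\medskip
By Sard's theorem and Step 3, almost every $t$ is a regular value of $\cG'\to\RR^p$ and lies outside the image of $\cG''$. Step 2 completes the proof.
\end{proof}

\section{The structure near the abelian points}\label{abelian}

We show that near its abelian points the perturbed variety looks like that of a trivial tangle. Put $A(\rho)=(\rho(A_1),\dots,\rho(A_n))$, and let
$$\Delta=\{(Q,\pm Q,\dots,\pm Q)\mid Q\in\Sph\}\subset\Sph^n$$
be the set of commuting $n$-tuples. It consists of $2^{n-1}$ conjugation orbits. Let $\mathcal A\subset\tR$ be the compact set of abelian points with $t=0$. Since $H_1(X;\ZZ)$ is free on the $A_k$, the map $A$ is a bijection from $\mathcal A$ to $\Delta$.

\begin{prop}\label{local}
There are invariant open neighborhoods $\cN$ of $\mathcal A$ in $\tR$ and $U$ of $\Delta$ in $\Sph^n$, and a number $\delta>0$, such that $\cN$ is a submanifold of $SU(2)^q\times\RR^p$ and
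$$\cN\to U\times\{|t|<\delta\},\qquad(\rho,t)\mapsto(A(\rho),t)$$
is a conjugation equivariant diffeomorphism.
\end{prop}

\begin{proof}
Recall that $q=s+p+n$. Define an equivariant map from $SU(2)^q\times\RR^p$ to itself by
$$\Phi(\rho,t)=\Big(\big(\rho(\sigma_j)\big)_j,\ \big(\rho(\mu_i)e^{-t_i\Ima\rho(\lambda_i)}\big)_i,\ A(\rho),\ t\Big).$$
Then $\tR=\Phi^{-1}(\{({\bf 1},{\bf 1})\}\times\Sph^n\times\RR^p)$. We claim that $d\Phi$ is invertible at each $(\rho,0)\in\mathcal A$. It suffices to show that the linear map
$$D\colon su(2)^q\to su(2)^q,\qquad \big(u(x_l)\big)_l\mapsto\big(u(\sigma_j),u(\mu_i),u(A_k)\big)_{j,i,k}$$
is invertible.

The $q$ words $\sigma_j,\mu_i,A_k$ are the relators of a presentation of $\pi_1(Y)$ on the $q$ generators $x_l$. As $H_1(Y;\ZZ)=0$, their matrix $E$ of exponent sums has determinant $\pm1$. Conjugate $\rho$ so that it takes values in $\{\pm1,\pm\bbi\}$. Then $\Ad\rho$ acts by signs on each of the lines $\RR\bbi$, $\RR\bbj$ and $\RR\bbk$. By (\ref{cocycle}), on each line every occurrence of $x_l^{\pm1}$ in a word contributes $\pm u(x_l)$. So $D$ is the direct sum of three integer matrices, each congruent to $E$ modulo $2$. Their determinants are odd, which proves the claim.

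Thus $\Phi$ is injective on the compact set $\mathcal A$ and is a local diffeomorphism at each of its points. It is therefore a diffeomorphism from a neighborhood of $\mathcal A$ onto an open set. Since $SU(2)$ is compact, we may take this neighborhood to be invariant. Its image contains $\{({\bf 1},{\bf 1})\}\times U\times\{|t|<\delta\}$ for some invariant $U$ and some $\delta$. Let $\cN$ be the preimage of this set in the neighborhood.
\end{proof}

For $|t|<\delta$, let $\cN_t$ be the open subset of $R_{\pi_t}(Y,L)$ determined by $\cN$. Let $S^{2n-3}$ be the unit sphere in $\CC^{n-1}$, and put
$$M(n)=(S^{2n-3}\times S^{2n-3})/S^1,$$
where the circle acts by scalars on both factors. This is a closed manifold of dimension $4n-7$, and the image of the diagonal is a copy of $\CC P^{n-2}$.

\begin{prop}\label{cones}
Let $|t|<\delta$.
\begin{enumerate}
\item The set $\cN_t$ contains exactly $2^{n-1}$ abelian points. Their complement in $\cN_t$ is a smooth $(2n-3)$-manifold, which $r$ maps into $P_n^{\ZZ/2}$ by a Lagrangian immersion.
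\item Every point of $P_n^{U(1)}$ has a neighborhood homeomorphic to the cone on $M(n)$. Near each abelian point of $\cN_t$, the map $r$ is, in suitable coordinates, the cone on the inclusion $\CC P^{n-2}\subset M(n)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Proposition \ref{local}, $A$ identifies $\cN_t$ with $U/SO(3)$ and preserves stabilizers. The abelian points correspond to the $2^{n-1}$ orbits in $\Delta$, and their complement is the $(2n-3)$-manifold $(U\setminus\Delta)/SO(3)$. Now $A(\rho)$ depends only on $\rho|_{S_0}$. Hence on this complement $\rho|_{S_0}$ is irreducible, and $r$ is an immersion because the diffeomorphism induced by $A$ factors through it. Since $dt=0$ on $\cN_t$, Theorem \ref{stokes} gives $r^*\omega=0$.

(2) Normalize all representations so that $A_1\mapsto\bbi$. Each of our varieties is the quotient of its set of normalized representations by the circle $\{e^{\theta\bbi}\}$. Write $C_0,\dots,C_{2n-1}$ for $A_1,B_1^{-1},\dots,A_n,B_n^{-1}$, so that $\pi_1(S_0)$ is free on $C_0,\dots,C_{2n-2}$. Near an abelian traceless representation, the normalized representations which are traceless on these free generators have the form
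$$C_0\mapsto\bbi,\qquad C_j\mapsto\epsilon_j\,\bbi\,e^{(-1)^jz_j\bbj}\quad(1\le j\le 2n-2).$$
Here the $\epsilon_j$ are fixed signs and $z\in\CC^{2n-2}$ is small. Conjugation by $e^{\theta\bbi}$ multiplies $z$ by $e^{2\theta\bbi}$.

The last meridian $C_{2n-1}$ is the inverse of $C_0\cdots C_{2n-2}$. Moving each $\bbi$ to the left in this product, we see that it is traceless exactly when
$$\kappa(z):=\Real\big(\bbi\,e^{z_1\bbj}\cdots e^{z_{2n-2}\bbj}\big)=0.$$
The function $\kappa$ is circle invariant and does not involve the signs. So $\kappa^{-1}(0)/S^1$ is a local model for $P_n$ at every abelian point. Writing $z_j=\alpha_j+\beta_j\bbi$, we have
$$\kappa(z)=\sum_{j<k}(\beta_j\alpha_k-\alpha_j\beta_k)+O(|z|^3)=\beta^{T}J\alpha+O(|z|^3),\qquad J_{jk}=\operatorname{sign}(k-j).$$
If $J\alpha=0$, subtracting consecutive rows gives $\alpha_{j+1}=-\alpha_j$. The first row, which has an odd number of nonzero terms, then gives $\alpha_2=0$. So $J$ is invertible, and $0$ is a nondegenerate critical point of $\kappa$.

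Now take an abelian point of $\cN_t$ and use these coordinates at its restriction. Split $z=(z',z'')\in\CC^{n-1}\times\CC^{n-1}$, where $z'$ lists the coordinates of $A_2,\dots,A_n$. By Proposition \ref{local}, the nearby normalized perturbed representations are parameterized by $z'$. Restriction therefore embeds them as the graph $z''=\phi(z')$ of a smooth equivariant map.

Put $\eta=z''-\phi(z')$ and use $(z',\eta)$ as coordinates. Since $\kappa$ vanishes where $\eta=0$,
$$\kappa=\langle\xi,\eta\rangle,\qquad\text{where}\quad\xi(z',\eta)=\int_0^1(\nabla_\eta\kappa)(z',a\eta)\,da\in\CC^{n-1}$$
and $\langle\ ,\ \rangle$ is the real inner product. The map $\xi$ is equivariant and vanishes at $0$. The Hessian of $\kappa$ at $0$ is nondegenerate and its $z'z'$ block is zero, so its mixed block $\partial\xi/\partial z'$ is invertible. Hence $(\xi,\eta)$ are equivariant local coordinates. In them, $r$ is the inclusion of cones
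$$\{\eta=0\}/S^1\subset\{\langle\xi,\eta\rangle=0\}/S^1.$$
The unit sphere meets $\{\langle\xi,\eta\rangle=0\}$ in $\{|\xi+\eta|=|\xi-\eta|=1\}=S^{2n-3}\times S^{2n-3}$, and it meets $\{\eta=0\}$ in the diagonal.
\end{proof}

\section{The main theorem}\label{main}

We can now prove Theorem A in its full form.

\begin{thm}\label{mainthm}
Let $L$ be a tangle of $n\ge2$ arcs in a $\ZZ$-homology 3-ball $Y$, and choose solid tori as in Section \ref{irreducible}. For almost every sufficiently small $t\in\RR^p$, the perturbation $\pi=\pi_t$ has the following properties.
\begin{enumerate}
\item The space $R_\pi(Y,L)$ is compact, and
$$R_\pi(Y,L)=R_\pi(Y,L)^{\ZZ/2,\ZZ/2}\sqcup R_\pi(Y,L)^{U(1),U(1)}.$$
\item The first stratum is a smooth manifold of dimension $2n-3$, and $r$ is a Lagrangian immersion of it into $P_n^{\ZZ/2}$.
\item The second stratum consists of $2^{n-1}$ points, which $r$ sends into $P_n^{U(1)}$.
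\item Each of these points has a neighborhood homeomorphic to the cone on $\CC P^{n-2}$, and each point of $P_n^{U(1)}$ has a neighborhood homeomorphic to the cone on $M(n)$.\footnote{The dimension of $M(n)$ is $4n-7$, as in \cite[Section 9]{HK}. The number $4n-5$ in Theorem 10.1 of the arXiv version is a misprint.} In these neighborhoods $r$ is the radial embedding induced by $\CC P^{n-2}\subset M(n)$.
\end{enumerate}
\end{thm}

\begin{proof}
Compactness was noted in Section \ref{setup}. By Lemma \ref{open} and Proposition \ref{local}, the union of $\cG$ and the image of $\cN$ is an open subset of $\cR$ which contains the fiber over $0$. By properness,
$$R_{\pi_t}(Y,L)=\cG_t\cup\cN_t$$
for all small $t$. Apply Proposition \ref{generic} to the first open set and Proposition \ref{cones} to the second. The two smooth structures agree on the overlap, since each is obtained by taking the quotient of a submanifold of $SU(2)^q$.
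\end{proof}

\section{Tangles with an earring}\label{earring}

Let $H$ be the boundary of a small disk normal to the $n$th arc of $L$. Let $W$ be a radius of this disk, joining the arc to $H$, and let $w$ be a meridian of $W$. Denote the exterior of $L\cup H\cup W$ by $X^\nat$. The space $R^\nat_\pi(Y,L)$ is defined like $R_\pi(Y,L)$, with $X^\nat$ in place of $X$. One requires the meridians of $L$ and $H$ to be traceless, and in addition $\rho(w)=-1$. As in \cite[Section 11]{HK}, the solid tori lie in $X^\nat$ and may link $H$. The conditions are closed, so $R_\pi^\nat(Y,L)$ is compact.

\begin{thm}\label{earthm}
Choose solid tori as in Section \ref{irreducible}, using generators of $\pi_1(X^\nat)$. For almost every sufficiently small $t$, the space $R^\nat_{\pi_t}(Y,L)$ is a closed smooth manifold of dimension $2n-3$, and $r$ is a Lagrangian immersion of it into $P_n^{\ZZ/2}$.
\end{thm}

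\begin{proof}
The surface $\partial X^\nat$ has genus $n+1$. It is the union of $S_0$, the first $n-1$ annuli, a pair of pants bounded by $A_n$, $B_n$ and $w$, and a one-holed torus around $H$ bounded by $w$. Thus $w=[m_H,\ell_H]$ for a meridian $m_H$ and a longitude $\ell_H$ of $H$.

If $\rho(w)=-1$, then $\rho(m_H)$ and $\rho(\ell_H)$ anticommute. So $\rho$ is irreducible, and $\rho(m_H)$ is traceless, being conjugate to its negative. The pair of pants shows that $\Real\rho(B_n)=-\Real\rho(A_n)$. Hence we obtain equations for $R^\nat_{\pi_t}(Y,L)$ by adjoining to $\Psi$ the single component $\rho(w)\in SU(2)$, with prescribed value $-1$.

Sections \ref{tangent} and \ref{irreducible} used the shape of $\partial X$ in only two places. The first is the count (\ref{count}). Since the genus has increased by one, the proof of Lemma \ref{presentation} now gives $q-s=n+1+p$. This adds $3$ to the count, and the new component of $\Psi$ subtracts $3$. So the count is again $2n+p$.

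The second is the application of Lemma \ref{cut} in Theorem \ref{stokes}. For $(u,\dot t)\in\ker d\Psi$, we need the class of $u$ to vanish on each piece of $\partial X^\nat$ other than $S_0$. The annuli are handled as before. Note that $u(w)=0$, and that all coboundaries vanish on $w$ because $\rho(w)$ is central.
\begin{itemize}
\item The fundamental group of the pair of pants is generated by $A_n$ and $w$. There is a coboundary which agrees with $u$ on $A_n$, and it agrees with $u$ on $w$ as well.
\item On the one-holed torus, $\Ad\rho$ and $u$ descend to the closed torus obtained by capping off $w$. There $H^0=0$, since $\rho(m_H)$ and $\rho(\ell_H)$ do not commute. Then $H^2=0$ by duality, and $H^1=0$ because the Euler characteristic is zero.
\end{itemize}

Therefore Theorem \ref{stokes}, Lemma \ref{open} and Proposition \ref{generic} hold for $X^\nat$, with the same proofs. Every point over $t=0$ is irreducible, and hence good. By properness $R^\nat_{\pi_t}(Y,L)=\cG_t$ for all small $t$, and Proposition \ref{generic} gives the result.
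\end{proof}

\section{Closing remarks}

The hypothesis on the homology of $Y$ was needed only at the abelian points. So the proof of Theorem \ref{earthm} applies to any compact, connected, oriented 3-manifold with boundary $S^2$.

The calculations in \cite[Section 8]{HK} serve to show that perturbations move the boundary restriction in sufficiently many directions. In the present approach a statement of this kind is a consequence of the proof. The estimate (\ref{kernel}) is valid at every good point, so on $\cG'$ the rank of $dr$ is at least
$$(2n-3+p)-(p-2n+3)=4n-6.$$
Thus $r\colon\cG'\to P_n^{\ZZ/2}$ is a submersion, although we never computed the effect of any individual perturbation on the boundary.

\end{document}
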